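\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\calclayout

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\loc}[2]{[\,#1 \mid #2\,]}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
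\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Weiss tower of holomorphic maps via a moment cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aumonier's theorem on the Weiss tower of the space of holomorphic maps to $\bP(V)$. The whole tower is obtained by filtering a convex cone of Hermitian forms by rank. Both polynomiality and the formula for the low derivatives are read off from this filtration, without Miller's splitting, Goodwillie calculus, or a comparison with continuous maps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth complex projective variety of dimension $n$, and let $\alpha \in H^2(X;\bZ)$. By work of Segal \cite{Segal}, Mostovoy \cite{Mos06,Mos12} and Aumonier \cite{Aum24}, the spaces of holomorphic and of continuous maps of degree $\alpha$ from $X$ to a projective space have the same homology in a range of degrees. To organise what lies beyond that range, Aumonier \cite{Aum25} applied Weiss calculus to the unitary functor
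\[
    F(V) = \Sigma^\infty_+ \Hol_\alpha(X,\bP(\bC^{n+1} \oplus V)).
\]
His main theorem says that $F$ is polynomial and identifies its first few derivatives. We prove both statements with a single elementary construction.

Fix a Hermitian holomorphic line bundle $\cL$ with $c_1(\cL) = \alpha$, and put $N = \dim H^0(X,\cL)$. Write $P = \Pic^\alpha(X)$, and let $P^\circ \subset P$ be the locus of base point free bundles. Let $d(\alpha)$ be the largest $k \in \{0,\dotsc,N\}$ such that the sections of every bundle in $P$ take arbitrary values at any $k+1$ or fewer distinct points, with $d(\alpha) = -\infty$ if there is none. Thus $d(\alpha) \geq 0$ if and only if $P^\circ = P$. Finally, let $\Conf_k(X,S(\cL))$ be the space of ordered configurations of $k$ distinct points $x_i \in X$ labelled by unit vectors $z_i \in \cL_{x_i}$.

\begin{maintheorem}[{Compare the first main theorem of \cite{Aum25}}]\label{thm:main}
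Suppose that $\alpha - c_1(K_X)$ is ample.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $F$ is $N$-polynomial. Its Weiss tower $F = T_N \to \cdots \to T_1 \to T_0$ is given explicitly by~\eqref{eq:tower}. For $1 \leq k \leq N$ there are natural fibre sequences
\[
    \big(\Theta_k \otimes \bS^{\bC^k \otimes V}\big)_{hU(k)} \lra T_k(V) \lra T_{k-1}(V),
\]
where $\Theta_k$ is the spectrum with $U(k)$-action given by~\eqref{eq:theta}.
\item We have $T_0 \simeq \Sigma^\infty_+(P^\circ \times \bC\bP^\infty)$. If $d(\alpha) \geq 0$, this is $\Sigma^\infty_+\big(K(H^1(X;\bZ),1) \times \bC\bP^\infty\big)$.
\item For $1 \leq k \leq d(\alpha)$ there is an equivalence of spectra with $U(k)$-action
\[
    \Theta_k \simeq \Big(\Ind_{U(1) \wr \Sigma_k}^{U(k)} \Sigma^{k(2n+1)} \Conf_k(X,S(\cL))^{-kTX}\Big)_{h\Map(X,U(1))}.
\]
\end{enumerate}
\end{maintheorem}

The actions in (iii) are as follows. A map $u \colon X \to U(1)$ acts by $z_i \mapsto u(x_i)z_i$, an element $(\zeta_i) \in U(1)^k$ acts by $z_i \mapsto \zeta_i^{-1}z_i$, and $\Sigma_k$ permutes the indices. The suspension is by the virtual representation $\bC^k \otimes \bC^{n+1} - \bR^k$ of $U(1) \wr \Sigma_k$, which has dimension $k(2n+1)$. Here $\bC^k$ is the standard representation and $\bR^k$ the permutation representation. As with any Weiss tower, the tower is functorial in $F$, and in particular for pullback along holomorphic maps in the variable $X$.

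The statement in \cite{Aum25} also assumes that $\cL$ is very ample, which we do not need. Two points in it have to be made precise. First, the formula for $T_0$ is given there without the hypothesis $d(\alpha) \geq 0$, and it can fail without it (Example~\ref{ex:basepoints}). Part (ii) gives the answer in all cases. Second, the action of $U(1)^k$ on the suspension coordinates is not listed there. It is the action that the proof there produces, and it cannot be omitted (Example~\ref{ex:action}).

\bigskip

Here is the idea. A point $x \in X$ defines a Hermitian form $s \mapsto |s(x)|^2$ on $H^0(X,\cL)$. Consider the convex cone generated by these forms. A tuple of sections has a common zero precisely when some non-trivial positive combination of them vanishes on it. The complement of a non-zero pointed convex cone is contractible, and this lets us express $F$ as local homology along the set of pairs (form, tuple on which it vanishes). Now filter by the rank of the form. On the stratum of rank $k$ the vanishing condition consists of $k$ linear equations with values in $\bC^{n+1} \oplus V$, so that stratum contributes a $k$-homogeneous functor. The rank is at most $N$, which gives (i). For $k \leq d(\alpha)$, a form of rank $k$ is a positive combination of exactly $k$ points, which gives (iii).

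\subsection{Earlier work}
In \cite{Aum25} the two halves of the theorem have separate proofs. Polynomiality is obtained by stratifying by the rank of the tuple of sections, followed by nested inductions over normal sphere bundles which end in Miller's splitting \cite{Miller}. The derivatives are obtained from the tower of Arone \cite{Arone} and Malkiewich \cite{Malkiewich} for continuous sections, a passage from Goodwillie to Weiss calculus, and the homology comparison theorem of \cite{Aum24}. None of these is used here. Apart from classical geometry, our proof of Theorem~\ref{thm:main} needs only the basic facts on calculus in Section~\ref{sec:aide} and a standard lemma on microfibrations.

Our cone is a variant of Vassiliev's simplicial and conical resolutions of discriminants \cite{Vassiliev}. It is closest to the resolution by convex hulls of Veronese images that Mostovoy applied to rational maps \cite{Mos06,Mos12}. A Weiss tower is read off from a subspace arrangement in \cite[Section~10]{ALV}, in the case of configuration spaces. The use of microfibrations in this subject, and the idea of trading $\Pic^\alpha(X)$ for $\pi_0\Map(X,U(1))$, come from \cite{Aum24}, where the latter is attributed to Tosteson. What we add is the use of Hermitian forms and of their rank, which makes the resolution finite and turns it into the Weiss tower in all degrees.

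\subsection*{Outline}
Section~\ref{sec:calculus} collects the homotopy theory. We prove parts (i) and (ii) in Section~\ref{sec:poly} and part (iii) in Section~\ref{sec:stable}. The last two sections are not needed for Theorem~\ref{thm:main}. In \cite{Aum25} the stages $T_k$ with $k \leq d(\alpha)$ are constructed as those of the continuous mapping space, and Section~\ref{sec:continuous} shows directly that ours agree with these. Section~\ref{sec:examples} contains the two examples mentioned above.

\subsection*{Conventions}
We write $\otimes$ for the smash product of spectra, and $\Ind_H^G(-) = (\Sigma^\infty_+G \otimes -)_{hH}$. For a virtual bundle $\xi$ on $B$, the Thom spectrum is $B^\xi$. We abbreviate $\bC^k \otimes W$ to $W^k$. Equivalence always means weak equivalence.

\section{Unitary calculus and local homology}\label{sec:calculus}

\subsection{Reminders on calculus}\label{sec:aide}
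A unitary functor is a continuous functor from finite-dimensional complex inner product spaces and linear isometries to spectra. It is \emph{$k$-polynomial} if the map
\[
    E(V) \lra \tau_kE(V) = \holim_{0 \neq U \subset \bC^{k+1}} E(V \oplus U)
\]
is always an equivalence. The $k$th approximation is $T_kE = \hocolim_j \tau_k^jE$. We use the following facts from \cite[Sections~5--7]{Wei95}; see \cite{Taggart} for the unitary case and \cite[Section~11]{BO} for spectrum-valued functors.
\begin{enumerate}[label=(W\arabic*)]
\item The functors $\tau_k$ and $T_k$ preserve fibre sequences. A $k$-polynomial functor $E$ is $(k+1)$-polynomial and satisfies $E \simeq T_kE$.
\item If $\Theta$ is a spectrum with $U(k)$-action, then $V \mapsto (\Theta \otimes \bS^{\bC^k \otimes V})_{hU(k)}$ is \emph{$k$-homogeneous}: it is $k$-polynomial and $T_j$ annihilates it for $j<k$. Its $k$th derivative is $\Theta$.
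\end{enumerate}

\begin{lemma}\label{lem:recognition}
Let $F_N \to \cdots \to F_0 \to F_{-1} = 0$ be a tower of unitary functors in which the fibre of $F_k \to F_{k-1}$ is $k$-homogeneous for each $k$. Then $F_N$ is $N$-polynomial and this is its Weiss tower.
\end{lemma}
\begin{proof}
By (W1) and induction, $F_k$ is $k$-polynomial. The fibre of $F_N \to F_k$ is an iterated extension of homogeneous functors of degrees greater than $k$, so $T_k$ annihilates it. Hence $T_kF_N \simeq T_kF_k \simeq F_k$.
\end{proof}

\subsection{Local homology along cones}
For a closed subset $Z$ of a space $Y$, put
\[
    \loc{Y}{Z} = \cofib\big(\Sigma^\infty_+(Y - Z) \lra \Sigma^\infty_+Y\big).
\]
A map $f \colon Y \to Y'$ with $f^{-1}(Z') \subset Z$ induces a map $\loc{Y}{Z} \to \loc{Y'}{Z'}$. By excision, $Y$ may be replaced by any open neighbourhood of $Z$. For a vector space $E$ we have naturally $\loc{Y \times E}{Z \times 0} \simeq \loc{Y}{Z} \otimes \bS^E$. For $Z' \subset Z$ closed there is a fibre sequence
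\begin{equation}\label{eq:triple}
    \loc{Y - Z'}{Z - Z'} \lra \loc{Y}{Z} \lra \loc{Y}{Z'}.
\end{equation}

A map is a \emph{Serre microfibration} if every homotopy lifting problem for a disc can be solved for a short time. For an open subset $U \subset B \times A$, the projection $U \to B$ is one, by compactness of the disc. By \cite[Lemma~2.2]{Wei05}, a Serre microfibration with weakly contractible fibres is a Serre fibration, and hence an equivalence.

\begin{lemma}\label{lem:cones}
Let $A$ be a real vector space of dimension $m$, and let $R \subset B \times A$ be closed. Suppose that every slice $R_b \subset A$ is a convex cone with $R_b \cap -R_b = \{0\}$. Then $B^\circ = \{b \in B \mid R_b = \{0\}\}$ is open, and the inclusion induces an equivalence
\[
    \Sigma^m\Sigma^\infty_+B^\circ \simeq \loc{B^\circ \times A}{B^\circ \times 0} \lra \loc{B \times A}{R}.
\]
\end{lemma}
\begin{proof}
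The complement of $B^\circ$ is the projection of $R \cap (B \times S(A))$, so it is closed. Consider the open set
\[
    U = (B^\circ \times A) \cup \big((B \times A) - R\big).
\]
Its slice over $b \in B^\circ$ is $A$. Over any other $b$ the slice is $A - R_b$, and we may choose $0 \neq c \in R_b$. Then $A - R_b$ is star-shaped about $-c$. Indeed $-c \notin R_b$, and if $(1-t)y - tc \in R_b$ with $0 \leq t<1$, then adding $tc$ shows that $y \in R_b$.

So $U \to B$ is a microfibration with contractible fibres, and $U \subset B \times A$ is an equivalence. As $U - R = (B \times A) - R$, the map $\loc{U}{R \cap U} \to \loc{B \times A}{R}$ is an equivalence too. Finally $R \cap U = B^\circ \times 0$, and excision finishes the proof.
\end{proof}

\section{Polynomiality of holomorphic maps}\label{sec:poly}

From now on $\alpha - c_1(K_X)$ is ample, and $W = \bC^{n+1} \oplus V$.

\subsection{Maps as tuples of sections}
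We recall the Hodge-theoretic description of the Picard torus. Choose a K\"ahler metric and a point $x_0 \in X$. Let $G = \Map(X,U(1))$, and let $\Lambda \subset G$ consist of the smooth maps $u$ with $u(x_0) = 1$ and $u^{-1}du$ harmonic. Each homotopy class contains exactly one such map. So $\Lambda \cong H^1(X;\bZ)$, and the homomorphism $\Lambda \times U(1) \to G$ is an equivalence.

Let $\cH \cong H^1(X,\cO)$ be the space of harmonic $(0,1)$-forms. Over $\omega \in \cH$, equip $\cL$ with the holomorphic structure $\bar\partial + \omega$. The action $u \cdot (\omega,z) = (\omega - u^{-1}\bar\partial u,\, uz)$ of $\Lambda$ on $\cH \times \cL$ preserves these structures and the metric. The quotients
\begin{equation}\label{eq:poincare}
    P = \cH/\Lambda, \qquad \cP = \cH \times_\Lambda \cL \lra P \times X
\end{equation}
are the Picard torus, which is a $K(H^1(X;\bZ),1)$, and a Hermitian Poincar\'e bundle. We write $\cL_p$ for the restriction of $\cP$ to $\{p\} \times X$.

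By Kodaira vanishing and base change, the spaces $H^0(X,\cL_p)$ form a vector bundle $H$ of rank $N$ on $P$. Choose a smooth surjection of bundles $P \times \bC^M \to H$. Evaluating sections gives linear maps
\[
    e_{p,x} \colon \bC^M \lra \cP_{p,x}
\]
which depend smoothly on $(p,x)$. We let them act on $W^M = \bC^M \otimes W$ through the first factor, and define
\[
    \Phi(W) = \{(p,s) \in P \times W^M \mid e_{p,x}s \neq 0 \text{ for all } x \in X\}.
\]
The group $U(1)$ acts on this space by scalar multiplication on $W$. The next lemma is the usual description of maps by homogeneous coordinates.

\begin{lemma}\label{lem:model}
Sending $(p,s)$ to $x \mapsto [e_{p,x}s]$ gives a natural equivalence $\Phi(W)_{hU(1)} \to \Hol_\alpha(X,\bP(W))$.
\end{lemma}
\begin{proof}
The space $\Phi(W)$ is an affine bundle over the space of nowhere vanishing sections in $H \otimes W$. The latter is a principal $\bC^\times$-bundle over an open subset of the compact space $\bP(H \otimes W)$, and this subset maps continuously and bijectively to $\Hol_\alpha(X,\bP(W))$.

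To see that the inverse is continuous, let $f_j \to f$, and let $(p,[\sigma])$ be a limit point of the corresponding sequence in $\bP(H \otimes W)$. By continuity, $\sigma$ is a non-zero holomorphic section of the line bundle $\cL_p \otimes f^*\cO(-1) \subset \cL_p \otimes W$. This bundle has $c_1 = 0$ and $X$ is projective, so $\sigma$ has no zeros. Thus $(p,[\sigma])$ is the point corresponding to $f$.
\end{proof}

\subsection{The moment cone}\label{sec:cone}
Embed $X$ smoothly in a Euclidean space, and let $\phi \colon X \to \bR^r$ list all monomials of degree at most $2N$, starting with the constant $1$. Only the constant matters in this section; the others will serve in Lemma~\ref{lem:stratum}. Let $\Herm_M$ be the space of Hermitian $M \times M$ matrices, and put
\[
    A = \bR^r \times \Herm_M, \qquad m = \dim_\bR A, \qquad \mu(p,x) = \big(\phi(x),\, e_{p,x}^*e_{p,x}\big) \in A.
\]
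The \emph{moment cone} is the set
\[
    C = \Big\{\Big(p, \sum_{i=1}^j t_i\,\mu(p,x_i)\Big) \ \Big|\ p \in P,\ j \geq 0,\ x_i \in X,\ t_i > 0\Big\} \subset P \times A.
\]
By Carath\'eodory's theorem $m$ summands suffice, and the first coordinate of the sum is $\sum t_i$. So $C$ is the image of a proper map from $P \times X^m \times [0,\infty)^m$, and it is closed.

We denote the $\Herm_M$-coordinate on $P \times A$ by $h$. At a point of $C$ written as above, $\langle hv,v \rangle = \sum t_i|e_{p,x_i}v|^2$. Hence $h$ is positive semidefinite and
\begin{equation}\label{eq:kernel}
    \ker h = \bigcap_{i=1}^j \ker e_{p,x_i}.
\end{equation}
It follows that $\rk h$ is the rank of the evaluation map $H^0(X,\cL_p) \to \bigoplus_i \cP_{p,x_i}$. In particular $\rk h \leq N$.

Let $C_{\leq k}$ and $C_k$ be the subsets of $C$ where $\rk h \leq k$ and $\rk h = k$. Define
\[
    Y(W) = P \times A \times W^M, \qquad R_k(W) = \{(c,s) \in C_{\leq k} \times W^M \mid hs = 0\}.
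\]
The subsets $\emptyset = R_{-1}(W) \subset R_0(W) \subset \cdots \subset R_N(W)$ of $Y(W)$ are closed and $U(1)$-invariant. For an inclusion $W \subset W'$ we have $R_k(W') \cap Y(W) = R_k(W)$. We therefore get a tower of unitary functors $F_N \to \cdots \to F_0 \to F_{-1} = 0$, with
\begin{equation}\label{eq:tower}
    F_k(V) = \Sigma^{-m}\loc{Y(W)}{R_k(W)}_{hU(1)}.
\end{equation}
We first identify its two ends.

\begin{proposition}\label{prop:ends}
There are natural equivalences $F_N \simeq F$ and $F_0 \simeq \Sigma^\infty_+(P^\circ \times \bC\bP^\infty)$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:cones} with $B = P \times W^M$. By~\eqref{eq:kernel}, the slice of $R_N(W)$ over $(p,s)$ is the convex cone generated by the $\mu(p,x)$ with $e_{p,x}s = 0$. Its non-zero elements have positive first coordinate, so it meets its negative only in $0$. It equals $\{0\}$ exactly when $(p,s) \in \Phi(W)$. Hence
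\[
    \Sigma^m\Sigma^\infty_+\Phi(W) \simeq \loc{Y(W)}{R_N(W)}.
\]
This equivalence is induced by an inclusion, so it is natural and $U(1)$-equivariant. Lemma~\ref{lem:model} now gives $F_N \simeq F$.

Likewise, the slice of $R_0(W)$ over $(p,s)$ is generated by the $\mu(p,x)$ with $e_{p,x} = 0$, that is, with $x$ a base point of $\cL_p$. This time $B^\circ = P^\circ \times W^M$. It projects by an equivariant equivalence to $P^\circ$ with the trivial action, which gives the formula for $F_0$.
\end{proof}

\subsection{The layers}\label{sec:layers}
Let $\lambda_1 \geq \cdots \geq \lambda_M$ be the eigenvalues of $h$, and set $\lambda_0 = +\infty$ and $\lambda_{M+1} = 0$. For $0 \leq k \leq N$ consider the open set
\[
    O_k = \{\lambda_k > \lambda_{k+1}\} \subset P \times A.
\]
Over $O_k$, the eigenvectors for $\lambda_1,\dotsc,\lambda_k$ span a smooth subbundle $K \subset O_k \times \bC^M$ of rank $k$. As $h$ is semidefinite on $C$, we have
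\begin{equation}\label{eq:gap}
    O_k \cap C_{\leq k} = C_k, \qquad\text{and}\qquad K = (\ker h)^\perp \text{ over } C_k.
\end{equation}
Let $\widetilde O_k \to O_k$ be the bundle of unitary frames $f \colon \bC^k \to K$, and let $\widetilde C_k$ be its restriction to $C_k$. We let $g \in U(k)$ act by $f \mapsto fg^{-1}$ and $\zeta \in U(1)$ by $f \mapsto \zeta f$. Define
\begin{equation}\label{eq:theta}
    \Theta_k = \Sigma^{-m}\loc{\widetilde O_k}{\widetilde C_k}_{hU(1)} \otimes \bS^{\bC^k \otimes \bC^{n+1}},
\end{equation}
with the diagonal action of $U(k)$.

\begin{proposition}\label{prop:layers}
The fibre of $F_k(V) \to F_{k-1}(V)$ is naturally equivalent to $(\Theta_k \otimes \bS^{\bC^k \otimes V})_{hU(k)}$.
\end{proposition}
\begin{proof}
We omit $W$ from the notation $Y(W)$ and $R_k(W)$. By~\eqref{eq:triple}, the fibre is $\Sigma^{-m}\loc{Y - R_{k-1}}{R_k - R_{k-1}}_{hU(1)}$. By~\eqref{eq:gap}, the set $O_k \times W^M$ is an open neighbourhood of $R_k - R_{k-1}$ in $Y - R_{k-1}$.

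The orthogonal projection $O_k \times W^M \to K \otimes W$ is a vector bundle. View $C_k$ as a subset of the zero section of $K \otimes W$. By~\eqref{eq:gap} again, its preimage is $R_k - R_{k-1}$. Since $K \otimes W = \widetilde O_k \times_{U(k)} W^k$, we obtain natural equivalences
\begin{align*}
    \loc{Y - R_{k-1}}{R_k - R_{k-1}} &\simeq \loc{O_k \times W^M}{R_k - R_{k-1}} \\
    &\simeq \loc{K \otimes W}{C_k} \\
    &\simeq \big(\loc{\widetilde O_k}{\widetilde C_k} \otimes \bS^{\bC^k \otimes W}\big)_{hU(k)}.
\end{align*}
Scalar multiplication on $K \otimes W$ is induced by the action $f \mapsto \zeta f$ on frames. So these equivalences are $U(1)$-equivariant when $U(1)$ acts on the last term through $\widetilde O_k$ alone. Take homotopy orbits and substitute $W = \bC^{n+1} \oplus V$.
\end{proof}

Propositions~\ref{prop:ends} and~\ref{prop:layers}, together with (W2) and Lemma~\ref{lem:recognition}, show that $F$ is $N$-polynomial, that $T_k \simeq F_k$, and that the $k$th derivative is $\Theta_k$. This proves parts (i) and (ii) of Theorem~\ref{thm:main}.

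\section{Derivatives in the stable range}\label{sec:stable}

Let $1 \leq k \leq d(\alpha)$. We show that the stratum $C_k$ is then a configuration space. Write
\[
    Z_k = \big(\Conf_k(X) \times (0,\infty)^k\big)/\Sigma_k
\]
for the manifold of unordered configurations with positive weights.

\begin{lemma}\label{lem:stratum}
The map $\psi \colon P \times Z_k \to P \times A$ sending $(p,\{(x_i,t_i)\})$ to $(p,\sum t_i\,\mu(p,x_i))$ is a smooth embedding with image $C_k$.
\end{lemma}
\begin{proof}
Write a point of $C$ as a positive combination of $j$ distinct points of $X$. By~\eqref{eq:kernel} and the definition of $d(\alpha)$, we have $\rk h = j$ if $j \leq k+1$, and $\rk h \geq k+1$ otherwise. So the image of $\psi$ is $C_k$.

The $\bR^r$-coordinate of $\psi$ records the sums $\sum t_iq(x_i)$ for all polynomials $q$ of degree at most $2N$. These polynomials take arbitrary values at any $2k$ points, so $\psi$ is injective. They also have arbitrary $1$-jets at $x_1,\dotsc,x_k$, as one sees from the polynomials $\ell(y)\prod_{j \neq i}|y - x_j|^2$ with $\ell$ affine. Hence the derivative
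\[
    \sum_i \big(\dot t_i\,q(x_i) + t_i\,dq(\dot x_i)\big)
\]
vanishes for all $q$ only if every $\dot t_i$ and $\dot x_i$ does. As $\psi$ is the identity on $P$, it is an immersion.

It remains to see that $\psi$ is proper as a map to $C_k$. Take a sequence whose image converges in $C_k$. The weights are bounded, so after ordering the points a subsequence converges in $P \times X^k \times [0,\infty)^k$. The limiting matrix $h$ has rank $k$, which forces the limiting points to be distinct and the limiting weights to be positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
By Lemma~\ref{lem:stratum} and~\eqref{eq:gap}, $C_k$ is a closed submanifold of $O_k$. Since $\psi$ is a map over $P$, the normal bundle $\nu$ satisfies $\nu \oplus TZ_k \cong \bR^m$. The normal bundle of $\widetilde C_k$ in $\widetilde O_k$ is the pullback of $\nu$. An equivariant tubular neighbourhood therefore gives
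\begin{equation}\label{eq:thom}
    \Sigma^{-m}\loc{\widetilde O_k}{\widetilde C_k} \simeq \widetilde C_k^{\,-TZ_k},
\end{equation}
compatibly with the actions of $U(k)$ and $U(1)$.

Next we describe the frame bundle. Over $C_k$, evaluation gives an isomorphism $K \to \bigoplus_i \cP_{p,x_i}$, by~\eqref{eq:kernel} and~\eqref{eq:gap}. Replace it by the unitary factor of its polar decomposition. An ordering of the points, together with unit vectors $z_i \in \cP_{p,x_i}$, then determines a frame of $K$. This reduces the structure group of $K$ to $U(1) \wr \Sigma_k$. In view of~\eqref{eq:poincare}, we get
\[
    \widetilde C_k \cong U(k) \times_{U(1) \wr \Sigma_k} \Big(\big(\cH \times_\Lambda \Conf_k(X,S(\cL))\big) \times (0,\infty)^k\Big).
\]
By our conventions on frames, $(\zeta_i) \in U(1)^k$ acts by $z_i \mapsto \zeta_i^{-1}z_i$, while the scalars $\zeta \in U(1)$ act by $z_i \mapsto \zeta z_i$, as the constant maps in $G$ do. The bundle $TZ_k$ pulls back to $kTX \oplus \bR^k$, with the summands permuted by $\Sigma_k$.

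The factor $(0,\infty)^k$ is equivariantly contractible, and $\cH$ is a contractible space on which $\Lambda$ acts by deck transformations. So~\eqref{eq:thom} is equivalent to
\[
    \Big(\Ind_{U(1) \wr \Sigma_k}^{U(k)} \big(\bS^{-\bR^k} \otimes \Conf_k(X,S(\cL))^{-kTX}\big)\Big)_{h\Lambda}.
\]
Substitute this in~\eqref{eq:theta}, and move $\bS^{\bC^k \otimes \bC^{n+1}}$ inside the induction by the projection formula. The result is
\[
    \Theta_k \simeq \Big(\Ind_{U(1) \wr \Sigma_k}^{U(k)} \big(\bS^{\bC^k \otimes \bC^{n+1} - \bR^k} \otimes \Conf_k(X,S(\cL))^{-kTX}\big)\Big)_{h(\Lambda \times U(1))}.
\]
The action of $\Lambda \times U(1)$ is the restriction of that of $G$, and $\Lambda \times U(1) \to G$ is an equivalence. This is the required formula.
\end{proof}

\section{Application: comparison with continuous maps}\label{sec:continuous}

The following statement is deduced in \cite{Aum25} from the main theorem of \cite{Aum24}. It also follows from our construction, by adding continuous sections a finite number at a time, as in \cite{Mos06}.

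\begin{proposition}\label{prop:continuous}
For $0 \leq k \leq d(\alpha)$, the inclusion of holomorphic into continuous maps induces an equivalence from $T_k$ to the $k$th approximation of $V \mapsto \Sigma^\infty_+\Map_\alpha(X,\bP(\bC^{n+1} \oplus V))$.
\end{proposition}
\begin{proof}
The maps $e_{p,x}$ amount to $M$ smooth sections of $\cP$. Extend these to a sequence of smooth sections whose span is dense in the continuous ones. For $M' \geq M$, use the first $M'$ of them to define $\Phi_{M'}(W) \supset \Phi(W)$.

\emph{Step 1: the inclusion $\Phi \subset \Phi_{M'}$ induces an equivalence on $T_k\Sigma^\infty_+(-)_{hU(1)}$.} Sections~\ref{sec:cone} and~\ref{sec:layers} apply to $\Phi_{M'}$, with the bound $N$ on the rank replaced by $M'$. Denote the resulting objects by primes. They also apply to $\Phi$ with $\mu'$ in place of $\mu$, if $h$ means the upper left $M \times M$ block of $h'$. Indeed, they use nothing about the remaining coordinates except that they are continuous and that one of them is $1$.

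With this choice $Y \subset Y'$. Since $\rk h \leq \rk h'$ on $C'$, and $\ker h = \bC^M \cap \ker h'$ there, we have $R'_j \cap Y \subset R_j$ for all $j$. So we obtain a map of towers, which at the top is induced by $\Phi \subset \Phi_{M'}$.

Let $j \leq d(\alpha)$. As in Lemma~\ref{lem:stratum}, each of $h$ and $h'$ has rank at most $j$ exactly on the combinations of at most $j$ points. Thus $C_{\leq j} = C'_{\leq j}$ and $C_j = C'_j$. Over $C_j$ the orthogonal projection $\bC^M \to K'$ has kernel $\ker h$, so it is surjective. It remains so on an open neighbourhood $O \subset O'_j$ of $C_j$. By excision, the map of $j$th layers is induced by the inclusion $O \times W^M \subset O \times W^{M'}$. Both spaces are affine bundles over $(K' \otimes W)|_O$, and the two closed subsets along which we take local homology are the preimages of $C_j$. So the map of $j$th layers is an equivalence, and Step~1 follows by induction on $j$.

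\emph{Step 2: passing to the limit.} Let $\Gamma$ be the space of nowhere vanishing continuous sections of $\cL \otimes W$. Then $\cH \times_\Lambda \Gamma$ is the bundle over $P$ of such sections of the $\cL_p \otimes W$. We claim that
\[
    \hocolim_{M'} \Phi_{M'}(W) \lra \cH \times_\Lambda \Gamma
\]
is an equivalence. Take a map from a disc to the target, with a lift of its boundary to some $\Phi_{M'}(W)$. By density and a partition of unity, the lift extends to a map from the disc to some $P \times W^{M''}$ which covers the same map to $P$ and is as close as we like to the given family of sections. The straight line homotopy between the two families then stays nowhere vanishing. This proves the claim.

The map $\Gamma \to \Map_\alpha(X,\bP(W))$ is a principal $\Map(X,\bC^\times)$-bundle \cite[Proposition~2.6]{CS}. Hence
\[
    (\cH \times_\Lambda \Gamma)_{hU(1)} \simeq \Gamma_{hG} \simeq \Map_\alpha(X,\bP(W)),
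\]
compatibly with Lemma~\ref{lem:model}. The homotopy limit defining $\tau_k$ is finite, so $T_k$ commutes with sequential homotopy colimits. The proposition now follows from Step~1.
\end{proof}

\section{Two examples}\label{sec:examples}

We end by justifying the two comments made on the statement of Theorem~\ref{thm:main}.

\begin{example}[Base points]\label{ex:basepoints}
Let $X$ be a curve of genus $g \geq 4$, and let $\alpha$ have degree $2g-1$. Then $\alpha - c_1(K_X)$ is ample. There is a very ample bundle of this degree by Halphen's theorem \cite[Proposition~IV.6.1]{Hartshorne}, since $2g-1 \geq g+3$. So the hypotheses of \cite{Aum25} hold.

By Riemann--Roch, $x$ is a base point of $\cL_p$ if and only if $\cL_p \cong K_X(x)$. Thus $P - P^\circ \cong X$, and $\chi(P^\circ) = 2g-2$ differs from $\chi(P) = 0$. For a space $B$ of the homotopy type of a finite complex, the Betti numbers of $B \times \bC\bP^\infty$ satisfy $b_{2j} - b_{2j+1} = \chi(B)$ for large $j$. Hence $T_0$ is not equivalent to $\Sigma^\infty_+(K(H^1(X;\bZ),1) \times \bC\bP^\infty)$ in this case.
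\end{example}

\begin{example}[The suspension coordinates]\label{ex:action}
In \cite[Section~4.5]{Aum25} the suspension arises from trivialising $\cL \otimes \bC^{n+1}$ over $S(\cL)$, by $(z \otimes v,z) \mapsto (v,z)$. This turns the action $z \mapsto \zeta^{-1}z$ on the label into $(v,z) \mapsto (\zeta v,\zeta^{-1}z)$, which is the action in Theorem~\ref{thm:main}.

To see that it matters, suppose that $d(\alpha) \geq 1$, and let $\cU = EG \times_G \cL$. Then $(\Theta_1)_{hU(1)}$ is the Thom spectrum of $\cU^{\oplus n+1} - \bR - TX$ over $BG \times X$. The class $w_{2n+2}$ of this virtual bundle is non-zero, as one sees on $BU(1) \times \{x_0\}$. So $\mathrm{Sq}^{2n+2}$ is non-zero on the bottom cohomology class. With the trivial action on the suspension coordinates one would get the Thom spectrum of $\bR^{2n+1} - TX$ instead, for which $w_{2n+2} = 0$ because $X$ has real dimension $2n$.
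\end{example}

\end{document}
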